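# Exact participation ratios and ferromagnetic gap bounds for random spin models in a cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disordered spins coupled to a single cavity mode support excitations that lie between collective and localised states. Spectroscopy of such a system has provided an upper bound on the number of spins sharing the lowest excitation. Here, we replace this bound by an identity. For every optically active single-excitation state, in both the central-mode and the Lipkin–Meshkov–Glick regime, the participation ratio is an explicit function of the line positions and strengths. When the lines are unresolved, the position and height of the susceptibility peak still bound the participation ratio of the lowest excitation from both sides, at any linewidth. We then treat an arbitrary number of excitations. For $N$ spins with exchange $J$ and disorder width $W\le JN/4$, the ferromagnetic gap is at least $JN-W-4W^2/(JN)$, and no disorder of any strength can reduce it below $2J$. We also bound the many-body participation ratio from below. All results are analytical, and the bounds hold for each disorder realisation at finite $N$.

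---

Disorder and infinite-range interactions act on a spin ensemble in opposite ways. The first tends to pin an excitation to one spin, while the second spreads it over all of them. Their competition produces semi-localised and multifractal states, which have been characterised for one excitation [1–3] and explored for several [4,5]. It also determines whether collective coherence survives inhomogeneous broadening, a protection attributed to a many-body gap [6,7].

Sauerwein *et al.* realised this competition with light-shifted atoms in a cavity [8]. They measured the ferromagnetic gap and proved that the atomic susceptibility bounds the participation ratio of the lowest excitation from above. That bound cannot certify that a state is extended, does not cover the grey states, and concerns a single excitation. Subsequent work extracted the collective coupling from disordered spectra [9], and showed numerically that well-resolved polariton peaks do not imply extended eigenstates [10]. For many excitations, the gap is known from large-$N$ expansions of the pairing model [11]. Rigorous gap bounds have recently been derived from zero-freeness of polynomials [12–14]. Those of Refs. [12,13] are proportional to a field along the dominant coupling axis, which is absent here.

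In this article, we address these three limitations. We express the participation ratio of polaritons, grey states and collective spin excitations exactly in terms of spectral data. We derive two-sided bounds that need only the unresolved peak measured in Ref. [8]. Finally, we bound the gap and the extent of the lowest state at every excitation number. The work is theoretical and involves no new data or simulations.

## I. Model

We consider $N$ spins with occupations $\hat n_i=\hat\sigma_i^+\hat\sigma_i^-$ and arbitrary energy shifts $\epsilon_i\in[0,W]$, which may coincide. We set $\hbar=1$. Close to the cavity resonance, the system is described by the Tavis–Cummings (TC) Hamiltonian

$$
\hat H_{\rm TC}=\Delta_{\rm ca}\hat a^\dagger\hat a+g\sum_i(\hat\sigma_i^+\hat a+\hat\sigma_i^-\hat a^\dagger)+\sum_i\epsilon_i\hat n_i ,\tag{1}
$$

with $g>0$. At large detuning, it is described by the random Lipkin–Meshkov–Glick (LMG) Hamiltonian

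$$
\hat H_{\rm LMG}=\sum_i\epsilon_i\hat n_i-J\sum_{i,j}\hat\sigma_i^+\hat\sigma_j^- ,\tag{2}
$$

with $J>0$. Up to constants, these are the two models of Ref. [8]. Both conserve the excitation number $M$. We write $w=W/(JN)$.

For $M=1$, let $E_1\le E_2\le\dots$ be the excitation energies and $c_{mi}$ the real spin amplitudes of the normalised eigenstates. The number of spins sharing state $m$ is the participation ratio

$$
\mathrm{PR}_m=\frac{\left(\sum_i c_{mi}^2\right)^2}{\sum_i c_{mi}^4}.\tag{3}
$$

In the TC model, line $m$ appears in the cavity spectrum with its photon weight $Z_m$. In the LMG model, it has strength $\chi_m=(\sum_ic_{mi})^2$, with $\sum_m\chi_m=N$. For a half-linewidth $\gamma$, the atomic susceptibility is

$$
\chi_{\rm a}(\omega)=\sum_m\chi_m\frac{\gamma^2}{\gamma^2+(\omega-E_m)^2}.\tag{4}
$$

We call a state *active* if its line has non-zero strength. The bound proved in Ref. [8] reads

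$$
\mathrm{PR}_1\le\chi_1 .\tag{5}
$$

## II. Near-resonant regime and size of grey states

We begin with the TC model. Every active state, whether polariton or grey, obeys (see Methods A)

$$
\frac{(1-Z_m)^2}{\mathrm{PR}_m}=\frac{g^2}{Z_m}\Bigg(\sum_{n\ne m}\frac{Z_n}{E_n-E_m}\Bigg)^2+g^2\sum_{n\neq m}\frac{Z_n}{(E_n-E_m)^2},\tag{6}
$$

where the sums run over active states. The size of a grey state is thus fixed by $g$ and the resolved cavity spectrum, without spatial imaging or a model of the disorder.

That spectral data determine a matrix of this form is classical [15]. Equation (6) requires no such reconstruction, and its non-negative terms make partial information useful. For example, any one other active line $n$ certifies

$$
\mathrm{PR}_m\le \frac{(1-Z_m)^2(E_n-E_m)^2}{g^2Z_n}.
$$

## III. Large-detuning regime and ferromagnetic gap

We now consider Eq. (2) with any excitation number $1\le M\le N-1$. Let $\delta_M$ be the difference between the two lowest energies in this sector. The ferromagnetic gap studied in Ref. [8] is $\delta_1$.

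Without disorder, $\delta_M=JN$. Since the disorder term can vary by $\min(M,N-M)\,W$ within the sector, its norm alone does not guarantee that this gap survives at finite filling. We nevertheless find, for all $N$, $M$ and $\epsilon_i$ (see Methods C and D),

$$
\delta_M\ge JN\,(1-w-4w^2)\qquad\text{if } w\le\tfrac14 .\tag{7}
$$

At least half of the clean gap therefore remains throughout this range. The coefficient of $w$ is optimal. Indeed, placing one spin at $0$ and the others at $W$ gives $\delta_1=\sqrt{(JN-W)^2+4JW}$, so that $\delta_1/(JN)\to1-w$ as $N\to\infty$ at fixed $w<1$.

Stronger disorder can reduce the gap much further, but only to a fixed floor. This remains true if the exchange between spins $i$ and $j$ takes arbitrary values $J_{ij}=J_{ji}>0$. Taking the infimum over all real shifts, we obtain for every $N$ and $M$ (see Methods E)

$$
\inf_{\epsilon_1,\dots,\epsilon_N}\delta_M=2\min_{i\ne j}J_{ij}.\tag{8}
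$$

In particular, Eq. (2) always has $\delta_M\ge2J$.

The simulations of Ref. [8] found that, after the rescaling $J\to J/N$, the minimal gap for $M=1$ decays as $N^{-\beta}$, with fitted exponents between $0.82$ and $1.00$. Equation (8) proves that $\beta\le1$ for every disorder distribution and every filling.

## IV. Participation ratio of excitations

The counterpart of Eq. (6) in the LMG model holds for every active single-excitation state (see Methods A):

$$
\frac1{\mathrm{PR}_m}=\frac1{\chi_m}\Bigg(1+J\sum_{n\ne m}\frac{\chi_n}{E_n-E_m}\Bigg)^2+J^2\sum_{n\ne m}\frac{\chi_n}{(E_n-E_m)^2}.\tag{9}
$$

For $m=1$, all summands are positive, and discarding them gives Inequality (5). That inequality is therefore strict whenever a second line exists. Each additional resolved line lowers the bound, until the exact value is reached.

In the experiment of Ref. [8], the individual lines overlap. Let $\chi_*$ be the maximum of the broadened signal $\chi_{\rm a}(\omega)$, attained at $\omega_*$. Define $\Delta_*=\max(0,-\omega_*)$ and $L=W+J\chi_*$. Then, for every linewidth (see Methods B),

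$$
\frac{\Delta_*^2}{J^2\chi_*}\;\le\;\mathrm{PR}_1\;\le\;\Bigg[\frac1{\chi_*}\bigg(1+\frac{J(N-\chi_*)}{L}\bigg)^2+\frac{J^2(N-\chi_*)}{L^2}\Bigg]^{-1}\le\;\chi_* .\tag{10}
$$

The left-hand side certifies delocalisation from the position and height of one peak. The middle bound is strictly below the measured bound $\chi_*$ of Ref. [8] unless all shifts coincide.

For narrow lines, the outer bounds become $E_1^2/(J^2\chi_1)\le\mathrm{PR}_1\le\chi_1$, provided $E_1<0$. If only $E_1$, $\chi_1$, $J$ and $\epsilon_i\geq0$ are known, each of these bounds is optimal whenever it is an integer.

As an illustration, take the arcsine distribution produced by the light-shifting lattice, and let $N\to\infty$ at fixed $JN$ and $W$. With $s=\sqrt{1+w^2/4}$,

$$
\frac{E_1}{JN}\to\frac w2-s,\qquad\frac{\chi_1}N\to\frac1s,\qquad\frac{\mathrm{PR}_1}N\to\frac{8s}{8+5w^2}.\tag{11}
$$

Inequality (5) then overestimates $\mathrm{PR}_1$ by $(8+5w^2)/(8+2w^2)$, which tends to $5/2$ at strong disorder. The ratio of the two narrow-line bounds is $(1+w/2s)^2$, so they locate $\mathrm{PR}_1$ within a factor of four at every disorder strength.

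A lower bound also holds for many excitations. Let $\psi(S)$ be the normalised amplitudes of the lowest state of sector $M$, where $S$ is the set of excited spins. Its participation ratio in Fock space is $\mathrm{PR}^{(M)}=1/\sum_S\psi(S)^4\le\binom NM$. For all $w<1$ (see Methods C),

$$
\mathrm{PR}^{(M)}\ge\binom NM\exp\!\left[-2\min(M,N-M)\ln^2(1-w)\right].\tag{12}
$$

At fixed $J$ and $W$, the exponent vanishes as $N\to\infty$. Hence $\mathrm{PR}^{(M)}/\binom NM\to1$ and, by Eq. (7), $\delta_M\ge(1-o(1))JN$, both uniformly in $M$. This proves, at every filling, the persistence of ferromagnetism in the thermodynamic limit that was argued heuristically in Ref. [8].

## V. Conclusion

In both cavity models, the single-excitation spectrum determines the participation ratio of every active state. In the LMG model, the unresolved peak already gives a two-sided estimate, which can be evaluated from the kind of data recorded in Ref. [8]. The many-body bounds concern the regime that long-lived spins make accessible.

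Some limitations remain. Equations (6) and (9) assume uniform couplings, and their direct use requires resolved lines. The extensive bound (7) is proved only for $w\le1/4$, and beyond that range we have only Eq. (8). We conjecture, but have not proved, that $\delta_M\ge JN-W$ for all $M$ and $W$.

## Methods

### A. Participation ratio from line positions and strengths

The idea is to expand the vector of populations $p_i=c_{mi}^2$ in the eigenbasis. Its squared norm is $\sum_ic_{mi}^4$.

In the LMG model, set $s_m=\sum_ic_{mi}$. The eigenvalue equation is

$$
(\epsilon_i-E_m)\,c_{mi}=Js_m .\tag{13}
$$

For an active state, $s_m\neq0$. Thus $E_m$ differs from all $\epsilon_i$, the eigenvalue is simple, and $c_{mi}$ depends on $i$ only through $\epsilon_i$. An inactive state is supported on spins with a common shift, and its amplitudes sum to zero. It is therefore orthogonal to $p$.

For two different active states, Eq. (13) gives

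$$
(E_n-E_m)\,c_{mi}c_{ni}=J(s_mc_{ni}-s_nc_{mi}).
$$

Multiplying by $c_{mi}$, summing over $i$ and using orthonormality yields

$$
\langle n|p\rangle=-\frac{Js_n}{E_n-E_m}.
$$

The remaining component follows from $1=\sum_ip_i=\sum_ns_n\langle n|p\rangle$:

$$
s_m\langle m|p\rangle=1+J\sum_{n\ne m}\frac{\chi_n}{E_n-E_m}.
$$

Summing the squares of all components proves Eq. (9).

In the TC model, let $a_m$ be the photon amplitude, so that $Z_m=a_m^2$ and $(E_m-\epsilon_i)c_{mi}=ga_m$. We give $p$ a zero photon component. As before, active eigenvalues are simple and inactive states are orthogonal to $p$. For different active states,

$$
(E_n-E_m)\,c_{mi}c_{ni}=g(a_nc_{mi}-a_mc_{ni}).
$$

Orthonormality now reads $\sum_ic_{mi}^2=1-Z_m$ and $\sum_ic_{mi}c_{ni}=-a_ma_n$. It gives $\langle n|p\rangle=ga_n/(E_n-E_m)$.

The vanishing photon component means $\sum_na_n\langle n|p\rangle=0$. Hence $a_m\langle m|p\rangle=-g\sum_{n\ne m}Z_n/(E_n-E_m)$. Summing squares proves Eq. (6).

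### B. Bounds at finite linewidth

By the Perron–Frobenius theorem, we may take $c_{1i}>0$. Equation (4) implies $\chi_1\le\chi_*\le N$. It also shows that $\chi_{\rm a}$ is strictly increasing for $\omega<E_1$, so $\omega_*\ge E_1$.

The lower bound in Eq. (10) is trivial if $\Delta_*=0$. Otherwise $\epsilon_i-E_1\ge\Delta_*$, and Eq. (13) gives $c_{1i}^2\le J^2\chi_*/\Delta_*^2$. The bound follows from $\sum_ic_{1i}^4\le\max_ic_{1i}^2$.

For the upper bound, note that $E_n\le W$, because the interaction is negative semidefinite. Moreover, $E_1=\sum_i\epsilon_ic_{1i}^2-J\chi_1\ge-J\chi_*$. Thus $0<E_n-E_1\le L$ for $n>1$. Inserting this and $\sum_{n>1}\chi_n\ge N-\chi_*$ into Eq. (9) completes the proof. If the shifts do not all coincide, there are at least two active lines, so $\chi_*<N$ and the improvement is strict.

To prove optimality, fix $\chi_1$ and $\Delta=-E_1>0$, which necessarily satisfy $\Delta\le J\chi_1$. Take any positive unit vector $c$ with $\sum_ic_i=\sqrt{\chi_1}$ and $\max_ic_i\le J\sqrt{\chi_1}/\Delta$. By Eq. (13), it is the lowest eigenvector, with energy $-\Delta$, for the shifts $\epsilon_i=J\sqrt{\chi_1}/c_i-\Delta\ge0$.

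If $\chi_1$ is an integer, choosing $\chi_1$ equal entries attains the upper bound. If $K=\Delta^2/(J^2\chi_1)<\chi_1$ is an integer, choose $K$ entries $u$ and $n$ entries $v$ with

$$
Ku+nv=\sqrt{\chi_1},\qquad Ku^2+nv^2=1 .
$$

For large $n$, there is a positive solution with $u\uparrow K^{-1/2}$ and $v=O(1/n)$. Then $\mathrm{PR}_1\to K$.

Finally, let $F(E)=\sum_i(\epsilon_i-E)^{-1}$. Equation (13) gives

$$
JF(E_1)=1,\qquad\chi_1=\frac1{J^2F'(E_1)},\qquad\mathrm{PR}_1=\frac{6F'(E_1)^2}{F'''(E_1)}.
$$

Suppose the empirical distribution of shifts converges to the arcsine law on $[0,W]$. Then $F(E)/N\to[E(E-W)]^{-1/2}$, together with all derivatives, locally uniformly for $E<0$. Substitution gives Eq. (11).

### C. Amplitude ratios and many-body participation ratio

Call two $M$-element sets *neighbours*, $S\sim S'$, if they differ by moving one excitation. The lowest state $\psi$ is unique and positive. Denoting its energy by $e_M$, the eigenvalue equation is

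$$
R(S):=\sum_{U\sim S}\frac{\psi(U)}{\psi(S)}=\frac1J\Big(\sum_{i\in S}\epsilon_i-JM-e_M\Big).\tag{14}
$$

Consider neighbours $S=T\cup\{i\}$ and $S'=T\cup\{j\}$. Apart from each other, they have $N-2$ *common* neighbours. Their remaining neighbours form $(M-1)(N-M-1)$ *parallel* pairs $U\sim U'$, obtained by making the same move $k\to l$ in both, with $k,l\notin\{i,j\}$.

We first show that, for $w<1$, all neighbours satisfy

$$
\alpha\le\frac{\psi(S')}{\psi(S)}\le\frac1\alpha,\qquad\alpha:=1-w .\tag{15}
$$

Choose the pair that maximises $\rho=\psi(S)/\psi(S')\ge1$, and examine the contributions to $R(S')-R(S)$.

- Each parallel pair contributes a non-negative amount, because $\psi(U)\le\rho\,\psi(U')$.
- Each common neighbour $U$ contributes $(\rho-1)\psi(U)/\psi(S)\ge1-1/\rho$.
- The moves between $S$ and $S'$ contribute $\rho-1/\rho\ge2(1-1/\rho)$.

By Eq. (14), $N(1-1/\rho)\le(\epsilon_j-\epsilon_i)/J\le Nw$, which proves Eq. (15).

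It follows that $u=\ln\psi$ changes by at most $\theta=-\ln(1-w)$ between neighbours. Draw $S$ uniformly by choosing its $M$ elements one at a time. Given the earlier draws, transposing two possible values of the next draw matches their completions bijectively, and changes $S$ by at most one move. Each increment of the conditional expectation of $u$ therefore lies in an interval of length $\theta$.

Hoeffding's lemma [16] states that a centred variable $X$ in such an interval obeys $\mathbb E\,e^{tX}\le e^{t^2\theta^2/8}$. Applying it $M$ times gives $\mathbb E\,e^{4(u-\bar u)}\le e^{2M\theta^2}$, where $\bar u=\mathbb Eu$. Jensen's inequality gives $\mathbb E\,e^{2(u-\bar u)}\ge1$. Hence

$$
\mathrm{PR}^{(M)}=\binom NM\frac{\big(\mathbb E\,e^{2(u-\bar u)}\big)^2}{\mathbb E\,e^{4(u-\bar u)}}\ge\binom NMe^{-2M\theta^2}.
$$

Drawing the unexcited spins instead replaces $M$ by $N-M$, which proves Eq. (12).

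### D. Extensive gap at every excitation number

We first control second differences of $\ln\psi$, and then use them to bound the gap. This order of argument is borrowed from the fundamental-gap problem [17], and the second step is a discrete curvature estimate in the sense of Ref. [18]. Throughout, $w\le1/4$, so $\alpha\ge3/4$.

**Cross ratios.** Let $2\le M\le N-2$. For a set $A$ of $M-2$ spins and distinct $i,j,k,l\notin A$, write $Aik=A\cup\{i,k\}$ and define

$$
a=\psi(Aik),\quad b=\psi(Ail),\quad c=\psi(Ajk),\quad d=\psi(Ajl).
$$

We call $ad/(bc)$ a cross ratio. Let $\kappa=1+x$ be its maximum over all choices, so that every cross ratio lies in $[1/\kappa,\kappa]$. Two positive numbers whose quotient is a cross ratio then differ by at most $x$ times the smaller one. We claim that

$$
(N-1)\,x\le12w^2 .\tag{16}
$$

Take a maximising choice, so that $ad=\kappa bc$. Because the right-hand side of Eq. (14) is linear in the occupations,

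$$
R(Aik)+R(Ajl)-R(Ail)-R(Ajk)=0 .\tag{17}
$$

We sort the moves in this expression into three classes. Below, $p\in A$ and $q\notin A\cup\{i,j,k,l\}$.

(i) *Moves $p\to q$.* Let $r_a,r_b,r_c,r_d$ be the amplitude ratios for this move from the four configurations. Maximality gives $r_ar_d\le r_br_c$. Both $r_b/r_a$ and $r_c/r_a$ are cross ratios. Therefore

$$
r_a+r_d-r_b-r_c\le\frac{(r_b-r_a)(r_c-r_a)}{r_a}\le\frac{x^2}\alpha .
$$

There are $(M-2)(N-M-2)\le(N-1)^2/4$ such terms.

(ii) *Moves involving exactly one of the four marked spins.* Fix $q$ and move the excitation on $\{i,j\}$ to $q$. Alternatively, fix $p$ and move its excitation to the empty member of $\{i,j\}$. In either case, $Aik$ and $Ajk$ reach the same configuration, with amplitude $u_k$. Likewise, $Ail$ and $Ajl$ reach the same configuration, with amplitude $u_l$.

Set $y=u_k/c$, $y'=u_l/d$ and $t=c/a$. Then $y/y'$ is a cross ratio, $y'\ge\alpha$, $t\ge\alpha$ and $d/b=\kappa t$. The contribution is

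$$
\begin{aligned}
u_k\Big(\frac1a-\frac1c\Big)+u_l\Big(\frac1d-\frac1b\Big)&=(y-y')(t-1)-xty'\\
&\le xy'\big(|t-1|-t\big)\\
&\le-\alpha(2\alpha-1)\,x\le-\tfrac38x .
\end{aligned}
$$

The same holds with $\{k,l\}$ in place of $\{i,j\}$, giving $2(N-4)$ such terms in total.

(iii) *Moves within $\{i,j,k,l\}$.* The exchanges $i\leftrightarrow j$ contribute

$$
\frac ca+\frac bd-\frac db-\frac ac=-x\Big(\frac ca+\frac bd\Big)\le-2\alpha x .
$$

The exchanges $k\leftrightarrow l$ obey the same bound. The other moves lead to $Aij$ or $Akl$. With $h=\psi(Aij)+\psi(Akl)$, they contribute

$$
h\Big(\frac1a+\frac1d-\frac1b-\frac1c\Big)=\frac ha\Big(1-\frac ab\Big)\Big(1-\frac ac\Big)-\frac{xh}d\le\frac{2w^2}{\alpha^3}-2\alpha x,
$$

where we used Eq. (15).

Adding the three classes, and writing $\xi=(N-1)x$, turns Eq. (17) into

$$
0\le\frac{\xi^2}3-\frac{3\xi}4+\frac{128}{27}w^2 .\tag{18}
$$

At $\xi=1$, the right-hand side is at most $-5/12+8/27<0$, so this value is excluded.

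Now multiply all shifts by a parameter running from $0$ to $1$. Along this path, $\xi$ is continuous because the lowest state is non-degenerate. It starts at zero and cannot equal one, so $\xi<1$. Equation (18) then gives $5\xi/12\le128w^2/27$, which proves Eq. (16).

**Gap.** Let $\phi$ be a real eigenvector with energy $e_M+\delta_M$. Set $f=\phi/\psi$ and $r(S,U)=\psi(U)/\psi(S)$. The eigenvalue equations for $\phi$ and $\psi$ give

$$
\frac{\delta_M}Jf(S)=\sum_{U\sim S}r(S,U)\,[f(S)-f(U)].
$$

Since $f$ is not constant, we can normalise its largest difference between neighbours to $f(S)-f(S')=1$. Subtracting the equations at $S$ and $S'$ yields

$$
\frac{\delta_M}J=\sum_{U\sim S}r(S,U)[f(S)-f(U)]+\sum_{U'\sim S'}r(S',U')[f(U')-f(S')].
$$

The moves between $S$ and $S'$ contribute at least $2\alpha$. For a common neighbour $U$, maximality implies $f(S')\le f(U)\le f(S)$, so it contributes at least $\alpha$.

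For a parallel pair, write $r=r(S,U)$ and $r'=r(S',U')$. Its contribution is

$$
r'\big[1-f(U)+f(U')\big]+(r-r')\big[f(S)-f(U)\big]\ge-|r-r'|\ge-\frac x\alpha ,
$$

because $r/r'$ is a cross ratio. There are at most $(N-2)^2/4$ parallel pairs. Equation (16) now gives

$$
\frac{\delta_M}J\ge N\alpha-\frac{(N-2)^2x}{4\alpha}\ge N(1-w-4w^2).
$$

For $M=1$ or $M=N-1$, there are no parallel pairs, and $\delta_M\ge JN\alpha$ directly. This proves Eq. (7).

### E. Gap at arbitrary disorder

Consider

$$
\hat H=\sum_i\epsilon_i\hat n_i-\sum_{i<j}J_{ij}\hat h_{ij},\qquad\hat h_{ij}=\hat\sigma_i^+\hat\sigma_j^-+\hat\sigma_j^+\hat\sigma_i^- ,
$$

and let $J_0=\min_{i\ne j} J_{ij}>0$. For uniform couplings, this differs from Eq. (2) by a constant in each sector. Let $e_M$ now denote the lowest energy of $\hat H$ in sector $M$. We prove

$$
\delta_M\;\ge\;e_{M+1}+e_{M-1}-2e_M\;\ge\;2J_0 .\tag{19}
$$

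The two steps adapt established tools, namely Ginibre's duplication of variables [19] and the preservation of stable polynomials [20,21].

**First inequality.** Take two copies of the system, with Hamiltonian $\hat H\otimes1+1\otimes\hat H$. On each site, use the basis

$$
|o\rangle=|00\rangle,\quad|f\rangle=|11\rangle,\quad|x\rangle=\frac{|10\rangle+|01\rangle}{\sqrt2},\quad|y\rangle=\mathrm i\,\frac{|10\rangle-|01\rangle}{\sqrt2}.
$$

The energy shifts are diagonal in this basis. The doubled hopping term exchanges an $x$ or $y$ with an $o$ or $f$, with coefficient one. It also acts as

$$
|of\rangle,\,|fo\rangle\mapsto|xx\rangle+|yy\rangle,\qquad|xx\rangle,\,|yy\rangle\mapsto|of\rangle+|fo\rangle,
$$

and annihilates the other pairs. All off-diagonal elements of the doubled Hamiltonian are therefore non-positive. The parities of the numbers of $x$ and $y$ are conserved.

Let $\mathcal K$ be the subspace with $2M$ excitations in total and odd numbers of both $x$ and $y$. Exchanging the copies changes the sign of $|y\rangle$ only. Thus $\mathcal K$ contains $\psi\otimes\phi-\phi\otimes\psi$, where $\psi$ and $\phi$ are the two lowest states of sector $M$. This vector has energy $2e_M+\delta_M$.

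Choose a lowest eigenvector $\Phi$ in $\mathcal K$ with non-negative components. By the eigenvalue equation, its support is closed under the moves above. Removing $xx$ and $yy$ pairs shows that the support contains a configuration with exactly one $x$ and one $y$.

The sum of that configuration and its image under $x\leftrightarrow y$ has positive overlap with $\Phi$. Since

$$
|xy\rangle+|yx\rangle=\mathrm i\big(|10\rangle|10\rangle-|01\rangle|01\rangle\big),
$$

this sum lies in the sectors where the copies hold $M+1$ and $M-1$ excitations, in either order. The projection of $\Phi$ onto these sectors is a non-zero eigenvector. Its energy is therefore at least $e_{M+1}+e_{M-1}$, and at most $2e_M+\delta_M$. This proves the first inequality.

**Second inequality.** Represent each configuration $S$ by the monomial $\prod_{i\in S}z_i$. A polynomial is *stable* if it does not vanish when all its variables have positive imaginary part.

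We use the following theorem [20]. A linear map $\mathcal T$ on polynomials of degree at most one in each $z_i$ sends stable polynomials to stable polynomials or to zero, provided $\mathcal T\prod_i(z_i+u_i)$ is stable in $(z,u)$.

Let $\hat M=\sum_i\hat n_i$ and

$$
\hat H'=\hat H-J_0\hat M(\hat M-1)=\sum_i\epsilon_i\hat n_i-\sum_{i<j}\big(J_{ij}\hat h_{ij}+2J_0\hat n_i\hat n_j\big).
$$

Apply $\mathcal T=\exp[t(J_{ij}\hat h_{ij}+2J_0\hat n_i\hat n_j)]$, with $t>0$, to $(z_i+u_i)(z_j+u_j)$. After positive rescalings of $z$ and of the whole polynomial, the result is

$$
Q=A(z_iz_j+u_iu_j)+B(z_iu_j+z_ju_i)+C(z_iu_i+z_ju_j),
$$

with $A=e^{tJ_0}$, $B=\cosh tJ_{ij}$ and $C=\sinh tJ_{ij}$.

The eigenvalues of this quadratic form are proportional to $A+B+C$, $A-B-C$, $B-A-C$ and $C-A-B$. Only the first is positive, because $0<J_0\le J_{ij}$.

Suppose that $Q(\zeta+\mathrm i\eta)=0$ for real vectors $\zeta,\eta$, with all entries of $\eta$ positive. Then $Q(\zeta)=Q(\eta)>0$, and $\zeta,\eta$ are orthogonal with respect to $Q$. This would require two positive eigenvalues. Hence $Q$ is stable, and $\mathcal T$ preserves stability.

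Each factor $e^{-t\epsilon_i\hat n_i}$ also preserves stability, since it only rescales $z_i$. By the Trotter formula and Hurwitz's theorem, $e^{-\tau\hat H'}\prod_i(1+z_i)$ is stable for every $\tau>0$.

Setting all $z_i=z$ gives a real-rooted polynomial $\sum_MY_M(\tau)z^M$, where

$$
Y_M(\tau)=\sum_{|S|=|S'|=M}\langle S|e^{-\tau\hat H'}|S'\rangle .
$$

Newton's inequalities imply $Y_M^2\ge Y_{M+1}Y_{M-1}$. Since the lowest state of each sector is positive, $-\tau^{-1}\ln Y_M\to e_M-J_0M(M-1)$ as $\tau\to\infty$. This limit is therefore convex in $M$, which is the second inequality in Eq. (19).

**Optimality.** Give zero shift to a pair of spins with $J_{ij}=J_0$. Give shift $-\Lambda$ to $M-1$ other spins, and $+\Lambda$ to the rest. As $\Lambda\to\infty$, the two lowest states of sector $M$ consist of the $M-1$ frozen excitations and one excitation shared by the pair. Their splitting tends to $2J_0$, which completes the proof of Eq. (8).
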